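\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\nb}{\bar\nabla}
\newcommand{\p}{\partial}
\newenvironment{pf}{\par\noindent\textbf{Proof:}\ }{\hfill$\bullet$\par\medskip}

\title{Geodesic lifts of Li\'enard type systems\\
and the Jacobi Last Multiplier:\\ all dimensions and signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimensions and signatures in which the solutions of a
Li\'enard type system can be obtained locally by projecting the null geodesics
of a metric. The system may have any damping, time dependence and number of
degrees of freedom, and no symmetry or special form of the metric is assumed.
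A single equation admits a Lorentzian metric of some dimension exactly when it
has a Jacobi last multiplier $|Q|^{-3/2}$ with $Q$ of degree at most two in the
velocity, and then three dimensions suffice. We compute the least dimension for
the van der Pol equation, for all linear systems with constant coefficients and
for the damped H\'enon-Heiles system.
\end{abstract}

\paragraph{Mathematics Classification (2020):} 34A26, 53B10, 53B30, 70G45.

\section{Introduction}

Equations of Li\'enard type describe oscillators with nonlinear friction or
with a position dependent mass. Chanda, Ghose-Choudhury and Guha \cite{CGG}
used the Jacobi last multiplier (JLM) to show that the solutions of
$\ddot x+f(x)\dot x^2+g(x)=0$ with a fixed energy are geodesics of a
Jacobi-Maupertuis metric. Their argument needs a conserved energy. We ask which
geodesic descriptions exist for the general system
\begin{equation}\label{sys}
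\ddot x^i+f^i_{jk}(t,x)\,\dot x^j\dot x^k+c^i_j(t,x)\,\dot x^j+g^i(t,x)=0,
\qquad i=1,\dots,d .
\end{equation}
The coefficients are smooth on an open set $N\subset\R^n$, where $n=d+1$.

Three constructions are known. The first looks for a metric on $N$ itself. This
metrisability problem goes back to R.~Liouville \cite{Lio} and was solved for
surfaces by Bryant, Dunajski and Eastwood \cite{BDE}. It has been worked out for
the Painlev\'e equations \cite{CD}, for families of oscillators \cite{GS} and,
by means of the JLM, for Li\'enard equations by Demina and Nechitailo \cite{DN}.
The second is the lift of Eisenhart \cite{Eis,DBKP}, of dimension $n+1$. It
needs a Lagrangian quadratic in the velocities, which may depend on time
\cite{CDGH,CGiG} or on the action \cite{BK}. The third is the Riemann extension
of Patterson and Walker \cite{PW}, which always exists but has signature
$(n,n)$. Metrics of this kind were characterised by Afifi \cite{Afi} and
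generalised by Derdzinski and Masood \cite{DM}, under the hypothesis that the
Levi-Civita connection projects along a parallel null distribution.

These results fix the dimension or the structure of the metric in advance, as
does the obstruction for non-quadratic Hamiltonians in \cite{Dan}. They do not
say whether some other metric, with more hidden coordinates, can succeed where
the first two constructions fail. This is the question we settle.

A \emph{geodesic lift} of (\ref{sys}) is a manifold $P$ of dimension $m>n$, with
an indefinite metric $G$ and a submersion $\pi:P\to N$, such that every null
geodesic along which $t$ has non-zero derivative is mapped to the graph of a
solution. Riemannian and Jacobi-Maupertuis descriptions with hidden coordinates
give Lorentzian lifts, as we explain in section 2.

Let $r=r_++r_-$ and $r+k=n$. We say that (\ref{sys}) has a \emph{driven
Lagrangian form of type $(r_+,r_-,k)$} on an open subset of $N$ if that subset
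has coordinates $z=(u^1,\dots,u^k,y^1,\dots,y^r)$ in which the graphs of the
solutions are, up to parametrisation, the solutions with $t'\neq0$ of
\begin{equation}\label{dlf}
(u^\mu)''+\Gamma^\mu_{\nu\rho}(u)\,(u^\nu)'(u^\rho)'=0,\qquad
\Big(\frac{\p\cL}{\p (y^i)'}\Big)'=\frac{\p\cL}{\p y^i},\qquad
\cL=\tfrac12\gamma_{ab}(u,y)\,(z^a)'(z^b)' .
\end{equation}
Here a prime is the derivative with respect to a parameter $\lambda$, and the
$y$-block $(\gamma_{ij})$ is required to be nondegenerate of signature
$(r_+,r_-)$. Thus $r$ Lagrangian variables are driven by a closed subsystem in
$k$ variables. The case $k=0$ is metrisability. For $k=1$ one can arrange
$u''=0$, and (\ref{dlf}) is a mechanical system with time $u$. Every system has
a form with $k=n$.

\bigskip
\noindent\textbf{Main Result}

\noindent\textbf{(A)} \emph{Let $p,q\ge1$ and $p+q>n$. If (\ref{sys}) has a
geodesic lift of signature $(p,q)$, then near every point of an open dense
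subset of $\pi(P)$ it has a driven Lagrangian form with}
\begin{equation}\label{ineq}
r_++k\le p,\qquad r_-+k\le q .
\end{equation}
\emph{Conversely, such a form gives a lift of signature $(p,q)$ over its domain.
Hence the least dimension of a lift is $n+\max(k_0,1)$, where $k_0$ is the least
value of $k$ occurring on an open subset of $N$.}

\smallskip
\noindent\textbf{(B)} \emph{Let $d=1$ and $z_0\in N$. The following are
equivalent.}
\begin{enumerate}
\item[(i)] \emph{There is a Lorentzian lift, of any dimension, with
$z_0\in\pi(P)$.}
\item[(ii)] \emph{There is a three-dimensional lift with $z_0\in\pi(P)$.}
\item[(iii)] \emph{Near $z_0$ there is a polynomial
$Q=Q_2(t,x)\dot x^2+Q_1(t,x)\dot x+Q_0(t,x)$, whose coefficients do not all
vanish at $z_0$, such that $|Q|^{-3/2}$ is a JLM wherever $Q\ne0$.}
\end{enumerate}
\emph{If these conditions fail, the signatures of the lifts with $z_0\in\pi(P)$
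are exactly the pairs $(p,q)$ with $p,q\geq2$.}

\bigskip
\noindent
As a \emph{corollary}, a system with a Lorentzian lift of any dimension has,
near a generic point, one of dimension $n+1$. Indeed $q=1$ leaves two
possibilities: the system is metrisable by a Riemannian or Lorentzian metric, or
a point transformation makes it a mechanical system with a positive mass matrix.
We shall see that the van der Pol equation has no Lorentzian lift in any
dimension.

The new part of (A) is the necessity. It rests on a rigidity statement,
Proposition \ref{rigid}, which shows that the projectability assumed in
\cite{Afi,DM} is forced, after a conformal change, at the generic points of
every lift with $\min(p,q)<n$.

The paper is organised as follows. In section 2 we construct lifts from
Lagrangians and from the JLM, and recover the result of \cite{CGG}. In section 3
we prove the rigidity statement and part (A). In section 4 we prove part (B),
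give a test for several degrees of freedom and apply it to examples.

\section{Lagrangians, lifts and the Jacobi Last Multiplier}

Put $x^0=t$ and take $f^i_{jk}$ symmetric in $j,k$. The graphs of the solutions
of (\ref{sys}) are the unparametrised geodesics, transverse to
$t=\mathrm{const}$, of the torsion-free connection $\nb$ on $N$ with
\[
\Gamma^0_{ab}=0,\qquad \Gamma^i_{jk}=f^i_{jk},\qquad
\Gamma^i_{0j}=\tfrac12c^i_j,\qquad \Gamma^i_{00}=g^i .
\]
They are unaffected by a \emph{projective change}
$\nb_XY\mapsto\nb_XY+\Upsilon(X)Y+\Upsilon(Y)X$, where $\Upsilon$ is a one-form
on $N$.

Let $\nabla$ be the Levi-Civita connection of $G$. The second fundamental form
of $\pi$ is the symmetric tensor
\[
\beta(A,B)=\nb_A(\pi_*B)-\pi_*\nabla_AB ,
\]
where $\nb$ also denotes the pulled back connection. The projection of a
geodesic with velocity $v$ has covariant acceleration $\beta(v,v)$.

We use a standard algebraic fact. A nondegenerate indefinite quadratic form in
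$m\ge3$ variables is irreducible over $\mathbb C$, and it divides every
polynomial that vanishes on a non-empty open subset of its real null cone. It
follows that $(P,G,\pi)$ is a lift if and only if
\begin{equation}\label{crit}
\pi_*v\wedge\beta(v,v)=0\qquad\text{for all null vectors } v ,
\end{equation}
and that it suffices to check (\ref{crit}) on a non-empty open set of null
vectors at each point.

The first construction combines the metrics of Eisenhart and of Patterson and
Walker. It is a generalised Riemann extension in the spirit of \cite{DM}.

\begin{prop}\label{build}
A driven Lagrangian form of type $(r_+,r_-,k)$ gives a lift of every signature
$(p,q)$ that satisfies (\ref{ineq}), $p,q\ge1$ and $p+q>n$.
\end{prop}
\begin{pf}
Introduce coordinates $v_1,\dots,v_k$ and $w^I$, choose signs
$\epsilon_I=\pm1$, and set
\begin{equation}\label{model}
G=\gamma_{ab}\,dz^adz^b
+2\,du^\mu\big(dv_\mu-v_\rho\Gamma^\rho_{\mu\nu}(u)\,du^\nu\big)
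+\sum_I\epsilon_I(dw^I)^2 .
\end{equation}
The first two terms form a metric of signature $(r_++k,r_-+k)$, and the last sum
raises this to $(p,q)$. The Euler-Lagrange equations of $\frac12G$ for the
variables $v_\mu$ and $y^i$ are precisely (\ref{dlf}). So all geodesics, null or
not, project to solutions of (\ref{dlf}).
\end{pf}

Next we recall Fermat's principle. Suppose that a metric $G$ in coordinates
$(z,w)$ does not depend on $w$. Write $\cL_G(z,z',w')$ for half the squared
length of the velocity, and let $w'=\Lambda(z,z')$ be a branch of solutions of
$\cL_G=0$ on which $p_w=\p\cL_G/\p w'\ne0$. Differentiating
$\cL_G(z,z',\Lambda)=0$ gives
\[
\frac{\p\cL_G}{\p z'}=-p_w\frac{\p\Lambda}{\p z'},\qquad
\frac{\p\cL_G}{\p z}=-p_w\frac{\p\Lambda}{\p z}.
\]
Since $p_w$ is conserved, the null geodesics of this branch project to extremals
of $\int\Lambda\,d\lambda$.

Consequently our definition covers two familiar kinds of description.
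\begin{enumerate}
\item[(a)] Take a mechanical system with any number of degrees of freedom, a
positive kinetic metric $G_0$, a potential $U<E$ and a magnetic potential
$\mathcal A$. Suppose that $t,x^i$ are independent functions on its
configuration space which map all trajectories of energy $E$ to solutions of
(\ref{sys}). These trajectories are the extremals of the Jacobi-Maupertuis
action $\int(\sqrt{2(E-U)G_0}+\mathcal A)$, so
$2(E-U)G_0-(dw-\mathcal A)^2$ is a Lorentzian lift. Riemannian geodesic flows
are the case $U=0$, $\mathcal A=0$.
\item[(b)] Suppose that (\ref{sys}) is a closed subsystem of a Lagrangian system
with $D$ degrees of freedom, quadratic in the velocities and with a
nondegenerate mass matrix. Its Eisenhart metric, which is (\ref{model}) with
$k=1$, is a lift of (\ref{sys}) of dimension $D+2$. It is Lorentzian if the mass
matrix is positive.
\end{enumerate}

Now let $d=1$ and write (\ref{sys}) as $\ddot x=F(t,x,\dot x)$. A JLM is a
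solution $M(t,x,\dot x)$ of
\begin{equation}\label{jlm}
M_t+\dot xM_x+(FM)_{\dot x}=0 .
\end{equation}
For $Q$ polynomial in $\dot x$, the function $|Q|^{-3/2}$ satisfies (\ref{jlm})
wherever $Q\neq0$ if and only if
\begin{equation}\label{Qeq}
Q_t+\dot xQ_x+FQ_{\dot x}=\tfrac23F_{\dot x}\,Q .
\end{equation}
For quadratic $Q$ this is Liouville's linear system, and it yields a metric on
$N$ where $\tau=Q_0Q_2-\frac14Q_1^2$ is non-zero \cite{Lio,DN}. The next
construction places no condition on $\tau$, which may vanish or change sign.

\begin{prop}\label{threedim}
If $Q=Q_2\dot x^2+Q_1\dot x+Q_0$ solves (\ref{Qeq}) and its coefficients do not
all vanish at $z_0$, there is a three-dimensional Lorentzian lift over a
neighbourhood of $z_0$.
\end{prop}
\begin{pf}
After changing the sign of $Q$ if necessary, there is a slope $s_0$ with
$Q(z_0,s_0)>0$. Near $z_0$ define
\[
\mathsf Q=Q_2\,dx^2+Q_1\,dx\,dt+Q_0\,dt^2,\qquad
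X=\frac{\p_t+s_0\p_x}{\sqrt{Q(z,s_0)}},
\]
and the one-forms $e_1=\iota_X(dt\wedge dx)$ and $e_2=\mathsf Q(X,\cdot)$. Then
$e_2\wedge e_1=dt\wedge dx$. The form $\mathsf Q-e_2^2$ has $X$ in its kernel,
and comparing determinants gives $\mathsf Q=e_2^2+\tau e_1^2$.

Put $E_j=e_j(\p_t+\dot x\p_x)$. Near $(z_0,s_0)$ we have $E_2>0$ and $Q>0$, so
\[
L_0=-\frac{E_1^2}{E_2+\sqrt Q}
\]
is smooth there. It equals $(E_2-\sqrt Q)/\tau$ where $\tau\ne0$, and
$-E_1^2/(2E_2)$ where $\tau=0$. In both cases
\begin{equation}\label{L0}
\frac{\p^2L_0}{\p\dot x^2}=-Q^{-3/2},\qquad
E_1^2+2E_2L_0-\tau L_0^2=0,\qquad E_2-\tau L_0=\sqrt Q .
\end{equation}
Let $M=Q^{-3/2}$. The Euler-Lagrange expression of $L_0$ is
$-M(\ddot x-F)+b$, where
\[
b=-MF+\p_t\p_{\dot x}L_0+\dot x\,\p_x\p_{\dot x}L_0-\p_xL_0 .
\]
By (\ref{jlm}), $\p b/\p\dot x=0$. Choose $U(t,x)$ with $U_x=b$. Then $L_0+U$ is
a Lagrangian for $\ddot x=F$ near $(z_0,s_0)$. Define the Lorentzian metric
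\begin{equation}\label{G3}
G=e_1^2+2e_2\,(dw-U\,dt)-\tau\,(dw-U\,dt)^2 .
\end{equation}
By (\ref{L0}), $dw/dt=L_0+U$ is a branch of its null cone on which $p_w\neq0$.
Fermat's principle gives (\ref{crit}) on an open set of null vectors at each
point, and hence on all of them.
\end{pf}

For $\ddot x+f(x)\dot x^2+g(x)=0$ take $M=\exp(2\int f\,dx)$, $Q=M^{-2/3}$ and
$s_0=0$. Then $\tau=0$, $U=\int Mg\,dx$, and (\ref{G3}) is conformal to the
Eisenhart metric $M\,dx^2+2\,dt\,dw-2U\,dt^2$. For $p_w=1$ and $p_t=-E$ its null
condition reads $p_x^2=2(E-U)M$. This is the unit speed geodesic flow of the
Jacobi-Maupertuis metric $2(E-U)M\,dx^2$ obtained in \cite{CGG}.

\section{Rigidity of geodesic lifts of Li\'enard type systems}

Let $(P,G,\pi)$ be any lift. In this section we use only (\ref{crit}) and
$m>n\ge2$, so the results hold for every torsion-free connection $\nb$.

Let $\cK=\ker\pi_*$ be the vertical distribution. For a covector $\xi$ on $N$,
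let $E_\xi$ be the vector with $G(E_\xi,\cdot)=\pi^*\xi$. These vectors make up
$\cK^\perp$. Set
\[
h(\xi,\eta)=G(E_\xi,E_\eta),\qquad\text{so that}\qquad \pi_*E_\xi=h\xi .
\]
The symmetric tensor $h$ may be degenerate, and a priori it varies along the
fibres.

Maps whose second fundamental form consists of the first term of (\ref{beta})
below, or of the last two, are called umbilical and projective respectively
\cite{Nore,Pod}. For a lift both kinds of term occur.

\begin{prop}\label{shape}
There are a unique smooth one-form $\alpha$ on $P$ and a unique smooth section
$V$ of $\pi^*TN$ such that
\begin{equation}\label{beta}
\beta(A,B)=G(A,B)\,V+\alpha(A)\,\pi_*B+\alpha(B)\,\pi_*A .
\end{equation}
\end{prop}
\begin{pf}
By (\ref{crit}) there is a linear map $\ell$ with values in $\Lambda^2TN$,
depending smoothly on the point of $P$, such that
\begin{equation}\label{ell}
\pi_*v\wedge\beta(v,v)=G(v,v)\,\ell(v)\qquad\text{for all } v .
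\end{equation}
The components $\pi^1(v),\dots,\pi^n(v)$ of $\pi_*v$ are independent linear
forms. Hence the Koszul complex, given by the wedge product with $\pi_*v$ on
multivectors with polynomial coefficients, is exact in degrees less than $n$.

We claim that $\ell(v)=\pi_*v\wedge V$ for some $V$. If $n\ge3$ this follows
from exactness, because (\ref{ell}) gives $\pi_*v\wedge\ell(v)=0$.

If $n=2$, the claim says that $\ell$ vanishes on $\cK$. At points where
$G|_\cK\neq0$ this follows by restricting (\ref{ell}) to $\cK$. By continuity it
remains to treat an open set on which $\cK$ is totally null. Let $A$ be a
non-vanishing vertical vector field there. The form $G(A,\cdot)$ annihilates
$\cK$, so at a given point we may choose the basis of $TN$ with
$\pi^1=G(A,\cdot)$. Then
\[
\beta^1(A,B)=-G(A,\nabla_BA)=0\qquad\text{for all } B .
\]
As $m\ge3$, there is a vector $B$ with $G(A,B)=0$ and $G(B,B)\neq0$. For
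$v=A+sB$ we have $\pi^1(v)=0$, and (\ref{ell}) becomes
\[
-s^3\pi^2(B)\,\beta^1(B,B)=s^2\,G(B,B)\big(\ell(A)+s\,\ell(B)\big).
\]
Thus $\ell(A)=0$, which proves the claim.

Now $\pi_*v\wedge\big(\beta(v,v)-G(v,v)V\big)=0$ identically. Exactness in
degree one gives $\beta(v,v)-G(v,v)V=2\alpha(v)\pi_*v$ with $\alpha$ linear.
Since $G$ is irreducible, the right side of (\ref{beta}) vanishes only for
$V=0$, $\alpha=0$. This gives uniqueness and smoothness.
\end{pf}

A conformal change $G\mapsto e^{2\varphi}G$ together with a projective change by
$\Upsilon$ preserves the lift property. It multiplies $h$ by $e^{-2\varphi}$ and
acts on $\alpha$ and $V$ by
\begin{equation}\label{gauge}
\alpha\mapsto\alpha-d\varphi+\pi^*\Upsilon,\qquad
V\mapsto e^{-2\varphi}\big(V+\pi_*\operatorname{grad}\varphi\big).
\end{equation}
The symmetries of the Riemann tensor of $G$ supply the integrability conditions
needed to remove both terms.

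\begin{prop}\label{rigid}
Suppose that $h\neq0$ at a point of $P$. Then the following hold near that
point.
\begin{enumerate}
\item[(a)] A conformal and a projective change make $\alpha=0$. After this, $h$
and $V$ are tensors on $N$, and
\begin{equation}\label{met}
(\nb_Xh)(\xi,\eta)=\xi(X)\,\eta(V)+\eta(X)\,\xi(V).
\end{equation}
\item[(b)] If moreover $h$ has constant rank, a further change, with $\varphi$ a
function on $N$ and $\Upsilon=d\varphi$, makes $\beta=0$. After this,
$\nb h=0$ and the curvature $\bar R$ of $\nb$ satisfies
\begin{equation}\label{pair}
\xi\big(\bar R(h\eta,X)Y\big)=\eta\big(\bar R(h\xi,Y)X\big).
\end{equation}
\end{enumerate}
\end{prop}
\begin{pf}
Let $R$ be the curvature of $G$. The Ricci identity for $\pi_*$ is
\[
(\nabla_C\beta)(A,B)-(\nabla_A\beta)(C,B)
=\bar R(\pi_*C,\pi_*A)\pi_*B-\pi_*R(C,A)B .
\]
Put $W(C)=\nb_CV-\alpha(C)V$ and
$T(C,B)=(\nabla_C\alpha)(B)-\alpha(C)\alpha(B)$, so that
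$d\alpha(C,A)=T(C,A)-T(A,C)$. Substituting (\ref{beta}) gives
\begin{equation}\label{ricci}
\begin{split}
\pi_*R(C,A)B={}&\bar R(\pi_*C,\pi_*A)\pi_*B-G(A,B)W(C)+G(C,B)W(A)\\
&-d\alpha(C,A)\,\pi_*B-T(C,B)\,\pi_*A+T(A,B)\,\pi_*C .
\end{split}
\end{equation}
The pair symmetry $G(R(E_\eta,A)B,E_\xi)=G(R(E_\xi,B)A,E_\eta)$ can be written
as
\begin{equation}\label{sym}
\xi\big(\pi_*R(E_\eta,A)B\big)=\eta\big(\pi_*R(E_\xi,B)A\big).
\end{equation}

(a) In (\ref{sym}) take $\eta=\xi$, $A$ vertical, and $B$ with
$\xi(\pi_*B)=0$. Then $G(E_\xi,A)=G(E_\xi,B)=0$. By (\ref{ricci}) the left side
equals
\[
-G(A,B)\,\xi(W(E_\xi))+T(A,B)\,h(\xi,\xi),
\]
and the right side is the same expression with $A$ and $B$ interchanged. Hence
\[
h(\xi,\xi)\,d\alpha(A,B)=0 .
\]
Since $h\neq0$ and $n\ge2$, there are two independent covectors $\xi$ with
$h(\xi,\xi)\neq0$. The two hyperplanes $\ker\pi^*\xi$ span $TP$, so
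$\iota_Ad\alpha=0$ for every vertical $A$.

A closed two-form with this property is locally the pull-back of a closed
two-form on $N$. By the Poincar\'e lemma,
$\alpha=d\varphi-\pi^*\Upsilon$ locally, and (\ref{gauge}) makes $\alpha=0$.

With $\alpha=0$, differentiating $h=\pi_*G^{-1}$ and using (\ref{beta}) gives
\[
(\nb_Ch)(\xi,\eta)=\xi(\pi_*C)\,\eta(V)+\eta(\pi_*C)\,\xi(V).
\]
The right side vanishes for vertical $C$, so $h$ descends to $N$ and (\ref{met})
holds. The trace of (\ref{met}) is $\nb_ah^{ab}=(n+1)V^b$, so $V$ descends too.

(b) Let $\cD=\operatorname{im}h\subset TN$. If $\xi$ is a local section of
$\ker h$, differentiating $h(\xi,\xi)=0$ gives $\xi(X)\xi(V)=0$ for all $X$.
Thus $V\in\cD$, and $V=h\omega$ for a smooth one-form $\omega$. By (\ref{met}),
\begin{equation}\label{der}
\nb_X(h\xi)=h\nb_X\xi+\xi(V)X+\xi(X)V
\end{equation}
for every one-form $\xi$. The right side lies in $\cD$ when $X$ does, so $\cD$
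is integrable.

Now take $A\ne0$ vertical and $B$ with $G(A,B)=1$ in (\ref{sym}). Since
$\alpha=0$ and $W(C)=\nb_{\pi_*C}V$, formula (\ref{ricci}) gives
\[
\xi(\nb_{h\eta}V)=\eta(\nb_{h\xi}V).
\]
On the other hand, by (\ref{der}),
\[
\xi(\nb_{h\eta}V)=(\nb_{h\eta}\omega)(h\xi)+\omega(V)\,h(\xi,\eta)+\xi(V)\,\eta(V).
\]
The last two terms are symmetric in $\xi,\eta$. Therefore $d\omega$ vanishes on
$\cD\times\cD$.

The Poincar\'e lemma along the leaves of $\cD$ gives a function $\varphi$ on $N$
with $d\varphi=-\omega$ on $\cD$, that is, $h\,d\varphi=-V$. With this
$\varphi$ and $\Upsilon=d\varphi$, the change (\ref{gauge}) keeps $\alpha=0$ and
makes $V=0$. Then $\beta=0$, and (\ref{met}) gives $\nb h=0$. Finally
(\ref{ricci}) and (\ref{sym}) reduce to (\ref{pair}).
\end{pf}

When $h$ has corank one, (\ref{pair}) is the curvature condition that singles
out Newtonian connections in Newton-Cartan geometry \cite{Kun,DBKP}. We now pass
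to the equations of motion for arbitrary corank.

\begin{prop}\label{normal}
Suppose that near a point of $P$ the tensor $h$ has constant rank $r$ and
signature $(r_+,r_-)$, and let $k=n-r$. Then (\ref{ineq}) holds, and near the
image of that point the system has a driven Lagrangian form of type
$(r_+,r_-,k)$.
\end{prop}
\begin{pf}
The map $\xi\mapsto E_\xi$ is an isometry from $(T^*N,h)$ onto $\cK^\perp$. So
$TP$ has a subspace of dimension $r_++k$ on which $G\geq0$, and one of dimension
$r_-+k$ on which $G\le0$. This proves (\ref{ineq}).

If $r=0$ we take $u=(t,x)$ and there is nothing more to prove. Let $r\ge1$. By
Proposition \ref{rigid} we may assume $\beta=0$. Choose coordinates
$(u^\mu,y^i)$ on $N$ in which $\cD$ is spanned by the $\p_i=\p/\p y^i$.

Since $\cD$ is parallel, $\Gamma^\mu_{ai}=0$ for all indices $a$. Consequently
\[
du^\mu\big(\bar R(\p_i,\p_\nu)\p_\rho\big)=\p_i\Gamma^\mu_{\nu\rho}.
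\]
The left side vanishes by (\ref{pair}), because $h\,du^\mu=0$ and
$\p_i\in\operatorname{im}h$. So the $u$-components of the geodesic equation form
a closed system, as in (\ref{dlf}).

It remains to find the Lagrangian. Since $\beta=0$, the distribution $\cK$ is
parallel. Hence $\cK^\perp$ is parallel and integrable. As
$\pi_*\cK^\perp=\cD$, the functions $u^\mu$ are constant on its leaves, and the
$dy^i$ are independent on them. We can therefore choose coordinates $(u,w,y,v)$
on $P$ such that the leaves are the level sets of $(u,w)$. Fixing the values of
$w$ and $v$ defines a section $\sigma$ of $\pi$ with
$\sigma_*\cD\subset\cK^\perp$.

Put $\gamma=\sigma^*G$. We have $\sigma_*(h\xi)=E_{\tilde\xi}$ for some
$\tilde\xi$ with $h\tilde\xi=h\xi$, so $\gamma(h\xi,h\eta)=h(\xi,\eta)$. Thus
$(\gamma_{ij})$ is nondegenerate of signature $(r_+,r_-)$. For any curve
$z(\lambda)$ in $N$, the first variation formula for the curve $\sigma\circ z$
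gives
\[
\Big(\frac{\p\cL}{\p (y^i)'}\Big)'-\frac{\p\cL}{\p y^i}
=G\big(\nabla_\lambda(\sigma\circ z)',\sigma_*\p_i\big)
=\gamma\big(\nb_\lambda z',\p_i\big).
\]
The second equality holds because $\beta=0$ makes
$\nabla_\lambda(\sigma\circ z)'-\sigma_*\nb_\lambda z'$ vertical, while
$\sigma_*\p_i\in\cK^\perp$.

The $u$-equations say that $\nb_\lambda z'\in\cD$. Given this, the
Euler-Lagrange equations for $y$ say that $\nb_\lambda z'=0$. Hence (\ref{dlf})
is the geodesic equation of $\nb$.
\end{pf}

The rank of $h$ is locally constant on an open dense subset of $P$, whose image
is open and dense in $\pi(P)$. Propositions \ref{build} and \ref{normal}
therefore prove part (A) of the Main Result.

\medskip
\noindent\textbf{Remark:} The hypothesis $h\neq0$ in Proposition \ref{rigid}
cannot be dropped. Consider $G=2\,dz^adv_a+2(v_a\,dz^a)^2$, a metric of the kind
studied in \cite{DMe}. Its geodesics satisfy $z''=2(v\cdot z')z'$ and so project
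to straight lines. Here $h=0$ and $\alpha=v_a\,dz^a$. Since $d\alpha$ is not a
pull-back from $N$, no change (\ref{gauge}) removes $\alpha$.

\section{Multipliers and the least dimension of a lift}

We first show that for a single equation the tensor $h$ gives a multiplier.

\begin{prop}\label{getQ}
Let $d=1$. If a lift has $h\ne0$ at some point above $z_0$, then condition (iii)
of the Main Result holds.
\end{prop}
\begin{pf}
By Proposition \ref{rigid}(a) we may assume that $\alpha=0$ and that (\ref{met})
holds near $z_0$. We claim that the two-form
$\operatorname{tr}\bar R=d(\Gamma^a_{ab}\,dz^b)$ vanishes.

By continuity it is enough to check this where $h$ has locally constant rank. A
projective change with $\Upsilon=d\varphi$ does not alter this form, so there we
may assume $\beta=0$. Then $\bar R(X,Y)$ preserves $\cD$ and annihilates $h$, so
it has zero trace on $\cD$. On $TN/\cD$ it acts as the curvature of
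$\Gamma^\mu_{\nu\rho}(u)$, which vanishes because $k\le1$. This proves the
claim.

Thus $\Gamma^a_{ab}\,dz^b$, computed in the coordinates $(t,x)$, is exact near
$z_0$. A change (\ref{gauge}) with $\Upsilon=d\varphi$ adds $3\,d\varphi$ to it
and keeps $\alpha=0$. We may therefore assume $\Gamma^a_{ab}=0$, so that
$dt\wedge dx$ is parallel. Define
\[
Q=h^{xx}-2h^{tx}\dot x+h^{tt}\dot x^2 .
\]
Along a geodesic the covector $\theta=t'\,dx-x'\,dt$ is parallel and annihilates
the velocity. By (\ref{met}), $h(\theta,\theta)=(t')^2Q$ is constant.

Write $\dot z=(1,\dot x)$. Then
$F=-\Gamma^x_{ab}\dot z^a\dot z^b+\dot x\,\Gamma^t_{ab}\dot z^a\dot z^b$, and
$\Gamma^x_{xb}=-\Gamma^t_{tb}$ gives
\[
F_{\dot x}=3\,\Gamma^t_{ab}\dot z^a\dot z^b=-3\,\frac{d}{dt}\log|t'| .
\]
The constancy of $(t')^2Q$ is therefore equation (\ref{Qeq}).
\end{pf}

If $h=0$ at a point, then $\cK^\perp$ is a totally null plane there, which a
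Lorentzian metric does not have. So (i) implies (iii). By Proposition
\ref{threedim}, (iii) implies (ii), and (ii) implies (i) because an indefinite
three-dimensional metric is Lorentzian up to sign. All signatures with
$p,q\geq2$ are supplied by Proposition \ref{build} with $k=2$. This proves part
(B) of the Main Result.

\medskip
For $d\ge2$ we bound the rank of $h$ by a version of the Helmholtz conditions
\cite{Dou} in which the inverse multiplier matrix may be singular. The
variational equation of (\ref{sys}) along a solution can always be brought, by a
time dependent linear substitution, to the form
\begin{equation}\label{var}
\ddot\chi+\Psi(t)\chi=0,\qquad \chi\in\R^d .
\end{equation}

\begin{prop}\label{test}
Suppose that $h$ has constant rank $r\geq1$ near a point of $P$. Consider
solutions in a small neighbourhood of its image. For an open dense set of
initial data there is a constant symmetric matrix $S$ of rank $\min(r,d)$ such
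that $\Psi(t)S$ is symmetric for all $t$.
\end{prop}
\begin{pf}
Assume $\beta=0$, and let $z(\lambda)$ be a geodesic. The solutions of the
variational equation are the Jacobi fields taken modulo $z'$. In a parallel
frame of $TN/\R z'$ they satisfy $\zeta''+\Phi(\lambda)\zeta=0$, where $\Phi$ is
induced by $J\mapsto\bar R(J,z')z'$.

Let $S_0$ be the restriction of $h$ to the annihilator of $z'$. It is constant
in the parallel frame, and $\Phi S_0$ is symmetric by (\ref{pair}). If $r<n$ and
$z'\notin\cD$, its rank is $r$. If $r=n$ and $z'$ is not null for $h^{-1}$, its
rank is $d$. Both conditions on $z'$ are open and dense.

The two forms of the variational equation are related by
$\chi=\Theta(t)\zeta(\lambda(t))$ with $\Theta$ invertible. Neither contains
first derivatives, so $2\dot\Theta\dot\lambda+\Theta\ddot\lambda=0$. Hence
$\Theta=|\dot\lambda|^{-1/2}\Theta_0$ with $\Theta_0$ constant. It follows that
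$\Psi-\dot\lambda^2\Theta_0\Phi\Theta_0^{-1}$ is a scalar matrix, and
$S=\Theta_0S_0\Theta_0^{T}$ has the required properties.
\end{pf}

\noindent\textbf{Remark:} All our statements are local, and they concern
descriptions that use an open set of null directions at each point. For
nonlinear systems with $d\ge2$, Proposition \ref{test} is only a necessary
condition, and we do not give a general algorithm for $k_0$. In the following
examples the lower bounds agree with the constructions.

\bigskip
\noindent\textbf{Example 1:} Polynomial Li\'enard equations and van der Pol
\[
\ddot x+c(t,x)\,\dot x+g(t,x)=0 .
\]
Let $c$ and $g$ be polynomials in $x$ of degrees $a\ge1$ and $b$, with
non-vanishing leading coefficients $c_a(t)$ and $g_b(t)$. We allow $g=0$, with
$b=-\infty$. \emph{If $b\neq2a+1$, there is no Lorentzian lift of any dimension
over any open set, and the least dimension of a lift is four.}

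Indeed, equation (\ref{Qeq}) is the system (cf.\ \cite{DN})
\begin{gather*}
\p_xQ_2=0,\qquad \p_xQ_1=\tfrac43cQ_2-\p_tQ_2,\qquad
\p_xQ_0=2gQ_2+\tfrac13cQ_1-\p_tQ_1,\\
\p_tQ_0+\tfrac23cQ_0=gQ_1 .
\end{gather*}
On a rectangle, the first three equations make the $Q_j$ polynomials in $x$.
Suppose that $Q_2(t)\neq0$ on an interval. Then $Q_1$ has leading term
$4c_aQ_2\,x^{a+1}/(3(a+1))$.
\begin{itemize}
\item If $b<2a+1$, then $Q_0$ has degree $2a+2$. The two sides of the last
equation have degrees $3a+2$ and $a+b+1$, which differ.
\item If $b>2a+1$, then $Q_0$ has leading term $2g_bQ_2\,x^{b+1}/(b+1)$. The
leading terms of the last equation give $b=a$, which is impossible.
\end{itemize}
So $Q_2=0$ and $Q_1=Q_1(t)$. If $Q_1\neq0$, then $Q_0$ has degree $a+1$ and the
last equation forces $b=2a+1$. So $Q_1=0$ and $Q_0=Q_0(t)$, and the last equation
gives $Q_0=0$. The assertion now follows from part (B).

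The restriction on degrees is needed. For any $c(x)$ with primitive $C(x)$, the
equation with $g=\frac29cC$ has the solution $Q=\dot x+\frac13C$.

The van der Pol equation $\ddot x+\mu(x^2-1)\dot x+x=e(t)$, with $\mu\ne0$ and
any forcing $e(t)$, has $a=2$ and $b=1$. It therefore has no Jacobi-Maupertuis
description of the kind (a) in section 2, however many hidden coordinates are
used. The same holds if a Duffing term $x^3$ is added.

\bigskip
\noindent\textbf{Example 2:} Linear systems
\[
\ddot x+C\dot x+Bx=0,\qquad x\in\R^d .
\]
Let $B,C$ be constant real matrices and $\Psi_0=B-\frac14C^2$. Let $\varrho$ be
the largest rank of a real symmetric matrix $S$ for which
$(\operatorname{ad}_C^{\,j}\Psi_0)S$ is symmetric for $0\le j<d^2$. \emph{The
least dimension of a lift is $2d+2-\varrho$.}

The substitution $x=e^{-Ct/2}\chi$ brings both the system and its variational
equation to the form (\ref{var}), with $\Psi=e^{Ct/2}\Psi_0e^{-Ct/2}$. By
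analyticity and the Cayley-Hamilton theorem, the condition on $S$ is equivalent
to the symmetry of $\Psi(t)S$ on an interval. Propositions \ref{normal} and
\ref{test} give
\[
m\ \ge\ \max(n+1,\,2n-r)=2n-\min(r,d)\ \ge\ 2d+2-\varrho .
\]
For the converse, choose a basis with $S=\operatorname{diag}(\epsilon,0)$, where
$\epsilon$ is a diagonal $\varrho\times\varrho$ matrix of signs, and write
$\chi=(y,\tilde u)$. The symmetry of $\Psi S$ means that $\Psi_{21}=0$ and that
$\epsilon\Psi_{11}$ is symmetric. We obtain a driven Lagrangian form with
$u=(t,\tilde u)$, the closed subsystem $t''=0$,
$\tilde u''+\Psi_{22}\tilde u\,(t')^2=0$, and
\[
\cL=\tfrac12(y')^T\epsilon\,y'
-\big(\tfrac12y^T\epsilon\Psi_{11}y+y^T\epsilon\Psi_{12}\tilde u\big)(t')^2 .
\]
Here $k=d+1-\varrho$, so the bound is attained.

For instance, let $d\ge3$ and $C=\operatorname{diag}(c_i)$, with the differences
$c_i-c_j$ ($i\ne j$) all distinct, and let $B_{ij}\neq0$ for $i\neq j$.
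Separating the exponentials in $\Psi(t)S$ shows that the $j$th column of $S$ is
a multiple of the $i$th basis vector for every $i\neq j$. Hence $\varrho=0$. By
(b) in section 2, a quadratic Lagrangian containing this system as a closed
subsystem needs at least $2d$ degrees of freedom. Bateman's doubling of the
variables \cite{Bat} is then optimal among such Lagrangians.

\bigskip
\noindent\textbf{Example 3:} Damped H\'enon-Heiles system
\[
\ddot x+c_1\dot x+A_1x+2axy=0,\qquad
\ddot y+c_2\dot y+A_2y+ax^2-by^2=0,\qquad a\neq0 .
\]
Put $\kappa=\frac12(c_1-c_2)$ and $\omega_i=A_i-\frac14c_i^2$. \emph{The least
dimension of a lift is four if $\kappa=0$, or if $b=-a$ and
$\omega_1=\omega_2$. In all other cases it is six, and every lift has
$p,q\geq3$.}

If $\kappa=0$, the undamped Lagrangian multiplied by $e^{c_1t}$ gives $k=1$. If
$b=-a$ and $\omega_1=\omega_2$, the variables $X=e^{c_1t/2}x$ and
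$Y=e^{c_2t/2}y$ have the Lagrangian
\[
\dot X\dot Y-\omega_1XY-a\,e^{-c_2t/2}XY^2-\tfrac a3\,e^{(c_2/2-c_1)t}X^3 ,
\]
and again $k=1$.

In general the matrix in (\ref{var}) is
\[
\Psi=\begin{pmatrix}\omega_1+2ay&2ax\,e^{\kappa t}\\
2ax\,e^{-\kappa t}&\omega_2-2by\end{pmatrix},
\]
and $\Psi S$ is symmetric exactly when
\[
\big(\omega_1-\omega_2+2(a+b)y\big)S_{12}
=2ax\big(S_{11}e^{-\kappa t}-S_{22}e^{\kappa t}\big).
\]
Let $\kappa\neq0$, and suppose that a lift has $h\not\equiv0$. By Proposition
\ref{test} this relation holds with $S\ne0$ for an open set of initial data with
$x\neq0$. Necessarily $S_{12}\neq0$, so the function
\[
\psi(x,y)=\frac{\omega_1-\omega_2+2(a+b)y}{x}
\]
satisfies $\ddot\psi=\kappa^2\psi$ along these solutions. The part of
$\ddot\psi$ quadratic in the velocities is the Hessian of $\psi$, which must
therefore vanish on an open set. This forces $b=-a$ and $\omega_1=\omega_2$. In
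all the remaining cases $h=0$, so $p,q\ge3$ by Proposition \ref{normal}, and the
Riemann extension attains the signature $(3,3)$.

\end{document}
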